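\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}

\title{\bf Minimum Spanning Tree Statistics for $M$ Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Friedman--Rafsky statistic and the tree version of the kernel measure of multi-sample dissimilarity (KMD) compare $M$ samples through the minimum spanning tree of the pooled data. We prove that both are asymptotically normal under arbitrary alternatives, with nonrandom sample sizes and nonrandom centering, on any space in which the tree has no ties and bounded degree. The error of the approximation is $O(n^{-1/4})$, uniformly over all such spaces and all distributions that stay away from mutual singularity. No density, smoothness or stabilization condition is needed. The proof rests on a locality property of the tree that involves no geometry: a new observation removes one of any $\varepsilon n$ edges, chosen after seeing the data, with probability $O(\sqrt\varepsilon)$. We compute the asymptotic variance, give the power of the tests along every sequence of shrinking alternatives, and find their detection thresholds over Lipschitz alternatives in every dimension.
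\end{abstract}

\section{Introduction}\label{sec:intro}

Consider independent samples from distributions $P_1,\ldots,P_M$ on a space $\Z$ that carries a notion of distance. A classical way to compare them is to build the minimum spanning tree (MST) of the pooled sample and record how often its edges join observations from the same sample. This leads to the test of Friedman and Rafsky \cite{FR}. After a normalization, it also leads to the estimator $\hat\eta$ of the kernel measure of multi-sample dissimilarity $\eta\in[0,1]$ of Huang and Sen \cite{HS}. Both statistics are well understood when $P_1=\ldots=P_M$. A power calculation or a standard error requires an answer to a harder question: ``How does the statistic fluctuate when the distributions differ?'' We look for a normal approximation that
\begin{itemize}
\item[(i)] holds on general spaces, and for the sample sizes that were actually observed;
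\item[(ii)] puts no condition on densities, smoothness or supports;
\item[(iii)] is uniform in $P_1,\ldots,P_M$, so that fixed and shrinking alternatives are covered together.
\end{itemize}

The difficulty is that a new observation can remove an edge of the MST far away from it. The existing limit theorems under alternatives \cite{B20,HS} assume that the range of such effects has an exponential tail, or a polynomial tail of order larger than $16d$ in $\R^d$. For the MST this range is governed by critical percolation, and Huang and Sen \cite[Appendix B]{HS} note that no such bound is known. Two examples show the extent of the gap.

\medskip
\noindent{\bf Example 1} (Two normal samples): Let $P_1\ne P_2$ be normal distributions on $\R^d$, $d\ge2$. To our knowledge, a central limit theorem (CLT) for the Friedman--Rafsky statistic has been proved here only with Poisson sample sizes and a random centering \cite{B20}.

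\medskip
\noindent{\bf Example 2} (Data without a density): The observations may lie on a fractal subset of $\R^d$, or be compared by a dissimilarity, such as dynamic time warping, that is not a metric. The sample then need not resemble a homogeneous Poisson process at any scale, and the usual route to a limit theorem is not available.

\medskip
In this paper we obtain a normal approximation with properties (i)--(iii). Our conditions on the space are that distances have no ties and that the degrees of the tree are controlled. A degree condition is needed even under the null hypothesis. The main results are as follows.
\begin{enumerate}
\item We show that the MST is local on every space (Theorem~\ref{thm:local}). If an edge joins two clusters of Kruskal's algorithm and the smaller one has $V$ points, then a new observation removes that edge with probability of order at most $\sqrt V/n$, in an averaged sense. This result needs neither a degree bound nor the triangle inequality.

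\item We deduce a normal approximation for every bounded local statistic of the MST (Theorem~\ref{thm:general}). For $\hat\eta$ and the Friedman--Rafsky statistic the error is $O(n^{-1/4})$, uniformly over all distributions with $\eta$ bounded away from $1$ (Theorem~\ref{thm:main}).

\item We identify the asymptotic variance (Theorem~\ref{thm:var}). On $\R^d$ this gives a CLT with an explicit variance for arbitrary densities (Corollary~\ref{cor:fixed}).

\item We determine the power of the tests along every sequence of alternatives with $\eta\to0$ (Theorem~\ref{thm:power}). With two samples of equal size, the Friedman--Rafsky test has detection threshold $n^{-1/4}$ in regular parametric families, and its local power depends only on the Fisher information (Corollary~\ref{cor:qmd}). With unequal sizes, the threshold over Lipschitz alternatives is $n^{-1/4}$ for $d\le4$, and splits into $n^{-1/2+1/d}$ and $n^{-1/d}$ for $d\ge5$ (Theorem~\ref{thm:threshold}).
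\end{enumerate}

Section~\ref{sec:setup} defines the statistics. Section~\ref{sec:local} states the locality theorem, Section~\ref{sec:clt} the limit theorems, and Section~\ref{sec:power} the results on power. Appendix~\ref{sec:proofs} contains the proofs.

\subsection{Related Works}

Henze and Penrose \cite{HP} proved that the Friedman--Rafsky test is consistent and asymptotically distribution-free. The limit of the statistic is widely used as a divergence \cite{Berisha}. For null distributions on general graphs, see \cite{CF,HS,Athreya}. Under alternatives, Bhattacharya \cite{B20} proved a conditionally centered CLT for stabilizing graphs, including the MST, and an unconditional CLT under exponential stabilization. He also found the detection threshold of the nearest neighbor test. Huang and Sen \cite{HS} extended the CLT to the KMD and to shrinking alternatives. These results concern Poissonized samples with densities on $\R^d$. The later works \cite{LH,Kanekar,Chen26} treat nearest neighbor graphs.

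CLTs for the length and the degree counts of the Euclidean MST are due to Alexander \cite{Alex}, Kesten and Lee \cite{KL} and Lee \cite{Lee}. Penrose \cite{Pen} treats local functionals of uniform points, with independent marks allowed. Chatterjee and Sen \cite{CS} obtained rates of convergence for the length in Poisson and lattice models. Su \cite{Su} has recently proved CLTs for planar tour and matching lengths by a boundary comparison method. These arguments use the geometry of the underlying space.

Two ideas in our proof come from earlier work. The first is to bound the contact between two percolation clusters by the fluctuations of an exploration process. It is due to Aizenman, Kesten and Newman \cite{AKN}, was developed in \cite{GGR,Cerf}, and was applied to lattice MSTs in \cite{CS}. Our use of randomly marked points follows Hutchcroft's two-ghost inequality \cite{Hut}. Those bounds concern one percolation parameter at a time on a homogeneous graph. Theorem~\ref{thm:local} covers all stages of Kruskal's algorithm at once, on an arbitrary space. The second idea is Chatterjee's perturbative form of Stein's method \cite{Cha}, of which we use a variant.

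\section{The Statistics}\label{sec:setup}

Let $\Z$ be a measurable space and let $\rho:\Z\times\Z\to[0,\infty)$ be symmetric and measurable. We call its values distances, but $\rho$ need not be a metric unless we say so. An observation $x$ consists of a label $\Delta_x\in\{1,\ldots,M\}$ and a location in $\Z$. Functions of the location are applied to $x$ directly.

Take an infinite array of independent observations whose $i$-th row has label $i$ and location law $P_i$. For $\mathbf m=(m_1,\ldots,m_M)$, let $\X(\mathbf m)$ consist of the first $m_i$ observations of each row $i$. The data are $\X:=\X(\mathbf n)$, where $\mathbf n=(n_1,\ldots,n_M)$ is nonrandom. Put
$$n:=\sum_i n_i,\qquad \pi_i:=\frac{n_i}{n},\qquad \mu:=\sum_i\pi_iP_i,\qquad p_z:=\Big(\pi_i\frac{{\rm d}P_i}{{\rm d}\mu}(z)\Big)_{i=1}^M .$$
We also use $\X^*:=\X(\mathbf N)$, where $\mathbf N\sim{\rm Multinomial}(n,\pi)$ is independent of the array. Up to ordering, $\X^*$ is an i.i.d.\ sample in which a location has law $\mu$ and the label at $z$ has law $p_z$.

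\subsection{Definition of $\hat\eta$ and of the Edge Count}

Let $K$ be a positive semi-definite $M\times M$ matrix and write $\ip uv:=u^\top Kv$. We assume that $K$ is characteristic, i.e., $\ip uu>0$ for all $u\ne0$ with $\sum_iu_i=0$. The KMD of \cite{HS}, with mixing proportions $\pi$, is
$$\eta:=\frac1\kappa\int\ip{p_z-\pi}{p_z-\pi}\,{\rm d}\mu(z),\qquad \kappa:=\sum_i\pi_iK(i,i)-\ip\pi\pi .$$
It equals $0$ exactly when the distributions coincide, and $1$ exactly when they are mutually singular.

Write $T(\Y)$ for the edge set of the MST of a finite set $\Y$, $d_x$ for the degree of $x$, and $y\sim x$ for adjacency. We study
\begin{equation}\label{eq:U}
U:=\sum_{xy\in T(\X)}w_{xy}K(\Delta_x,\Delta_y),\qquad\text{where}\quad w_{xy}=\frac1{d_x}+\frac1{d_y}\quad\text{or}\quad w_{xy}=1 .
\end{equation}
With the first weights, the estimator of \cite{HS} is $\hat\eta=\frac{n-1}{n\kappa}(U/n-\bar K)$. Here $\bar K$ is the average of $K(\Delta_x,\Delta_y)$ over all pairs $x\ne y$, which is nonrandom. With the second weights and the identity matrix $K$, the number $n-1-U$ counts the edges between different samples. This is the Friedman--Rafsky statistic. Everything below applies to both weights.

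\subsection{Assumptions}

\begin{assump}\label{a:ties}
Almost surely, distinct pairs of observations in the array are at distinct distances.
\end{assump}
\begin{assump}\label{a:deg}
Almost surely, the MST of every set of at most $n+2$ observations in the array has maximum degree at most $D$.
\end{assump}
\begin{assump}\label{a:size}
For some $\delta>0$, $n_i\ge\delta n$ for all $i$.
\end{assump}

In $\R^d$, two edges of the MST meet at an angle of at least $60^\circ$. Hence Assumption~\ref{a:deg} holds with $D=3^d$ for all distributions that satisfy Assumption~\ref{a:ties}, whether or not they have densities.

\begin{remark}[A degree condition is necessary]
Let $\Z=[0,1]$, let $\rho(z,z')=z+z'$ for $z\ne z'$, and let $P_1=P_2$ be uniform. The MST is a star, so the Friedman--Rafsky statistic takes at most two values.
\end{remark}

\section{Locality of the Minimum Spanning Tree}\label{sec:local}

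The \emph{$r$-clusters} of $\X$ are the components of the graph that joins pairs at distance less than $r$. An edge $e\in T(\X)$ of length $r$ joins two different $r$-clusters. Call the smaller one $A_e$ and the other $B_e$, with an arbitrary rule in case of equal sizes. For a finite set $A$, let $A^r:=\{z:\min_{x\in A}\rho(x,z)\le r\}$, and put
$$q_i(e):=P_i(A_e^r\cap B_e^r).$$
A new observation can remove $e$ from the tree only if it lies in $A_e^r\cap B_e^r$. Thus $q_i(e)$ bounds the conditional probability that a new draw from $P_i$ removes $e$. The next result (proved in Appendix~\ref{pf:local}) takes the place of stabilization in this paper.

\begin{theorem}[Locality]\label{thm:local}
Let $M\ge1$ and let Assumption~\ref{a:ties} hold. There is a universal constant $C$ such that, for every $i$ and every integer $V\ge1$,
\begin{equation}\label{eq:local}
\E\sum_{e:\ V\le|A_e|<2V}\big(n_iq_i(e)\big)^3\le Cn\sqrt V .
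\end{equation}
Consequently, for every random set of edges $F\subset T(\X)$,
\begin{equation}\label{eq:sqrt}
\E\sum_{e\in T(\X)}\big(n_iq_i(e)\big)^3\le Cn^{3/2},\qquad \E\sum_{e\in F}n_iq_i(e)\le C\sqrt{n\,\E|F|}.
\end{equation}
\end{theorem}

The sum in \eqref{eq:local} has at most $n/V$ terms, so the bound corresponds to $n_iq_i(e)$ being of order $\sqrt V$. The reason is as follows. Suppose $A_e$ contains $a$ observations from $P_i$. If we explore the sample starting inside $A_e$, we find them while searching $A_e^r$. If we explore $B_e$ first, we find the same observations while searching only a part of $A_e^r\setminus B_e^r$. Any adaptive search must cover $P_i$-mass $(a\pm O(\sqrt a))/n_i$ to find $a$ observations. The two searched regions therefore differ in mass by $O(\sqrt a/n_i)$.

\section{Asymptotic Behavior under Alternatives}\label{sec:clt}

\subsection{A Uniform Normal Approximation}

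A \emph{local statistic} is a function $U(\Y)=\sum_{x\in\Y}\xi(x,\{y:xy\in T(\Y)\})$, where $\xi$ is measurable and $|\xi|\le1$. The score $\xi$ may depend on both labels and locations. Examples are the number of vertices of a given degree and, after division by $D\max_{i,j}|K(i,j)|$, the statistics \eqref{eq:U}. Let $d_W$ denote the $L^1$ Wasserstein distance. The following theorem is proved in Appendix~\ref{pf:general}.

\begin{theorem}[Local statistics]\label{thm:general}
Let $M\ge1$ and let Assumptions~\ref{a:ties}--\ref{a:size} hold. If $U=U(\X)$ is a local statistic with variance $\sigma^2>0$, then
$$d_W\Big(\frac{U-\E U}{\sigma},\,N(0,1)\Big)\le \frac{C D^5n^{3/4}}{\sigma^2},$$
where $C$ depends only on $\delta$.
\end{theorem}

When $\sigma^2$ has order $n$, the degree bound may grow like a small power of $n$. From now on $M\ge2$, $K$, $D$ and $\delta$ are fixed, and $U$ is one of the statistics \eqref{eq:U}. The space and the distributions may change with $n$. Our main result is proved in Appendix~\ref{pf:main}.

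\begin{theorem}[CLT under arbitrary alternatives]\label{thm:main}
There are constants $C$ and $n_0$, depending only on $K$, $D$ and $\delta$, with the following property. If Assumptions~\ref{a:ties}--\ref{a:size} hold, $\eta\le1-\delta$ and $n\ge n_0$, then $n/C\le\Var U\le Cn$ and
$$d_W\Big(\frac{U-\E U}{\sqrt{\Var U}},\,N(0,1)\Big)\le Cn^{-1/4}.$$
The same bound on $d_W$ therefore holds for $\hat\eta$ and for the Friedman--Rafsky statistic.
\end{theorem}

Some restriction on $\eta$ is unavoidable: if two bounded supports are far apart, the Friedman--Rafsky statistic is identically $1$.

\subsection{The Asymptotic Variance}

The variance involves two functions of the tree,
$$b_x:=\sum_{y\sim x}w_{xy}-2,\qquad c_x:=\frac12\sum_{y\sim x}w_{xy}^2 ,$$
and three functions of the class probabilities. Let $\mathbf e_1,\ldots,\mathbf e_M$ be the coordinate vectors. For a probability vector $p$ and independent labels $\Delta,\Delta'$ with law $p$, put
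$$\zeta_1(p):=\E\ip{\mathbf e_\Delta-p}{p}^2,\qquad \zeta_2(p):=\E\ip{\mathbf e_\Delta-p}{\mathbf e_{\Delta'}-p}^2 .$$
Finally, let $\psi_i(z):=2\ip{\mathbf e_i}{p_z}-\ip{p_z}{p_z}$, and define
$$\tau_n^2:=\sum_i\pi_i\Var_{P_i}(\psi_i)+\frac1n\E\sum_{x\in\X^*}\big(b_x^2\zeta_1(p_x)+c_x\zeta_2(p_x)\big).$$
The next theorem and its corollary are proved in Appendix~\ref{pf:var}.

\begin{theorem}[Variance]\label{thm:var}
Let Assumptions~\ref{a:ties}--\ref{a:size} hold, and suppose that
$$\Lambda_n:=\frac1n\E\sum_{xy\in T(\X^*)}|p_x-p_y|\to0 .$$
Then $\Var U/n=\tau_n^2+o(1)$. The condition $\Lambda_n\to0$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $\eta\to0$;
\item[(b)] $P_1,\ldots,P_M$ are fixed Borel distributions on a separable metric space $(\Z,\rho)$, and $\pi$ converges.
\end{itemize}
\end{theorem}

\begin{corollary}[Fixed alternatives on $\R^d$]\label{cor:fixed}
Let $P_1,\ldots,P_M$ be fixed distributions with Lebesgue densities on $\R^d$ that are not mutually singular. Suppose each $n_i/n$ has a positive limit. Then
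$$\frac{U-\E U}{\sqrt n}\overset d\to N(0,\tau^2),\qquad \tau^2=\sum_i\pi_i\Var_{P_i}(\psi_i)+\int\big(\bar b\,\zeta_1(p_z)+\bar c\,\zeta_2(p_z)\big)\,{\rm d}\mu(z)>0,$$
where all quantities are evaluated at the limiting proportions. Here $\bar b=\E b_{\mathbf 0}^2$ and $\bar c=\E c_{\mathbf 0}$ are computed in the minimal spanning forest of a homogeneous Poisson process with a point added at the origin. In particular, with the first weights in \eqref{eq:U}, $\sqrt n(\hat\eta-\E\hat\eta)\overset d\to N(0,\tau^2/\kappa^2)$.
\end{corollary}

\begin{remark}[Connection to the null variances]
For the Friedman--Rafsky statistic, $\bar b=\Var(d_{\mathbf 0})$ and $\bar c=1$. If $M=2$ and $P_1=P_2$, then $\tau^2=4\pi_1^2\pi_2^2+\pi_1\pi_2(\pi_1-\pi_2)^2\Var(d_{\mathbf 0})$, which is the variance in \cite{HP}. For $\hat\eta$ we have $\bar b=g_2-1$ and $\bar c=g_1+g_3$ in the notation of \cite[Theorem 4]{HS}, and we recover the null variance given there.
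\end{remark}

\section{Asymptotic Power and Detection Threshold}\label{sec:power}

Let $\E_0$ and $\Var_0$ denote the mean and variance under a uniformly random permutation of the labels. Let $z_\alpha$ be the $\alpha$-quantile of the standard normal distribution function $\Phi$. The tests of \cite{FR,HS} reject the equality of the distributions when
\begin{equation}\label{eq:test}
U-\E_0U\ge z_{1-\alpha}\sqrt{\Var_0U}.
\end{equation}
Put $\tau_{0,n}^2:=n^{-1}\E\sum_{x\in\X^*}(b_x^2\zeta_1(\pi)+c_x\zeta_2(\pi))$, which is bounded away from $0$ and $\infty$, and
$$\beta_n:=\frac1n\E\sum_{x\in\X^*}b_x\ip{\pi}{p_x-\pi},\qquad \gamma_n:=\frac1n\E\sum_{xy\in T(\X^*)}w_{xy}\ip{p_x-\pi}{p_y-\pi}.$$
The term $\gamma_n$ is a tree approximation of $\kappa\eta$. The term $\beta_n$ is linear in the alternative and comes from the variation of the degrees over the space. The next two results are proved in Appendix~\ref{pf:power}.

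\begin{theorem}[Power]\label{thm:power}
Under Assumptions~\ref{a:ties}--\ref{a:size}, along any sequence of alternatives with $\eta\to0$, the test \eqref{eq:test} has power
$$\Phi\Big(z_\alpha+\frac{\sqrt n(\beta_n+\gamma_n)}{\tau_{0,n}}\Big)+o(1).$$
\end{theorem}

In the rest of this section $M=2$ and $K$ is the identity matrix. Then $\beta_n=0$ if $n_1=n_2$.

\begin{corollary}[Equal sample sizes]\label{cor:qmd}
Let $\{P_\theta\}$ be a parametric family on a separable metric space that is differentiable in quadratic mean at $\theta$, with nonsingular Fisher information $I_\theta$. Let $P_1=P_\theta$ and $P_2=P_{\theta+t_n}$, where $t_n\to0$, and let $n_1=n_2$. Under Assumptions~\ref{a:ties} and \ref{a:deg}, the test \eqref{eq:test} has power
$$\Phi\Big(z_\alpha+\frac{\sqrt n\,t_n^\top I_\theta t_n}{8\tau_{0,n}}\Big)+o(1).$$
In particular, the Friedman--Rafsky test has limiting power $\Phi(z_\alpha+h^\top I_\theta h/4)$ at $t_n=hn^{-1/4}$.
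\end{corollary}

For general sample sizes, take $\Z=[0,1]^d$ with the Euclidean distance and fix $L\ge7$. Let $\mathcal A(\varepsilon)$ be the class of pairs $(P_1,P_2)$ with Lebesgue densities for which, $\mu$-almost everywhere,
$$p_z=\big(\pi_1+\varepsilon h(z),\ \pi_2-\varepsilon h(z)\big),\qquad\text{where $h$ is $L$-Lipschitz and }\int h^2\,{\rm d}\mu=1 .$$
On this class $\eta=\varepsilon^2/(\pi_1\pi_2)$, and the density of $\mu$ is unrestricted. The following result is proved in Appendix~\ref{pf:threshold}.

\begin{theorem}[Detection threshold]\label{thm:threshold}
Let Assumption~\ref{a:size} hold and let $\varepsilon_n\to0$. Consider the test \eqref{eq:test} along sequences of alternatives in $\mathcal A(\varepsilon_n)$.
\begin{itemize}
\item[1.] Suppose $d\le4$ or $n_1=n_2$.
\begin{itemize}
\item[(a)] If $n^{1/4}\varepsilon_n\to0$, the power tends to $\alpha$.
\item[(b)] If $n^{1/4}\varepsilon_n\to\infty$, the power tends to $1$.
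\item[(c)] If $d\le3$ or $n_1=n_2$, the power is $\Phi(z_\alpha+2\sqrt n\,\varepsilon_n^2/\tau_{0,n})+o(1)$.
\end{itemize}
\item[2.] Suppose $d\ge5$ and $|\pi_1-\pi_2|$ is bounded away from $0$.
\begin{itemize}
\item[(a)] If $n^{1/2-1/d}\varepsilon_n\to0$, the power tends to $\alpha$.
\item[(b)] If $n^{1/2-1/d}\varepsilon_n\to\infty$ and $n^{1/d}\varepsilon_n\to0$, the power tends to $0$ along some sequence of alternatives and to $1$ along another.
\item[(c)] If $n^{1/d}\varepsilon_n\to\infty$, the power tends to $1$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}[What remains open]
The alternatives in part 2(b) have a pooled density that changes with $n$. For a fixed smooth parametric family, the nearest neighbor test has critical dimension $8$ \cite{B20,HS}. We do not determine the exact threshold of the MST tests in such a family when $d\ge5$ and the sample sizes are unequal; Theorem~\ref{thm:power} reduces that question to the order of $\beta_n$. We also do not claim that the rate in Theorem~\ref{thm:main} is optimal. As in \cite{B20,HS}, our CLTs are centered at the mean, since the bias of $\hat\eta$ need not be negligible.
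\end{remark}

\appendix
\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Preliminaries}

We write $\Y+y$ and $\Y-y$ for the insertion and deletion of a point, and $\nabla_yU(\Y):=U(\Y+y)-U(\Y)$. The constant $C$ may change from line to line, with the dependence allowed in the statement being proved.

In the absence of ties, $xy\in T(\Y)$ if and only if no path in $\Y$ joins $x$ to $y$ by steps shorter than $\rho(x,y)$. Hence every $r$-cluster is spanned by tree edges shorter than $r$, and
\begin{equation}\label{eq:mono}
x,y\in\Y\subset\Y',\quad xy\in T(\Y')\qquad\Longrightarrow\qquad xy\in T(\Y).
\end{equation}
Any two sets $A_e$ are nested or disjoint. If $A_e\subset A_{e'}$ and $e\ne e'$, then $A_{e'}\supset A_e\cup B_e$, so $|A_{e'}|\ge2|A_e|$. Let $T_V:=\{e:V\le|A_e|<2V\}$. It follows that
\begin{equation}\label{eq:disjoint}
\text{the sets }A_e,\ e\in T_V,\text{ are pairwise disjoint, and }|T_V|\le n/V .
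\end{equation}

\subsection{Proof of Theorem~\ref{thm:local}}\label{pf:local}

Fix $i$. Let $G\subset\X$ be a nonempty set of roots, whose indices are chosen independently of the data. We run Prim's algorithm from $G$. Put $S_0:=G$. At step $k\ge1$, let $x_k$ be the observation outside $S_{k-1}$ that is nearest to $S_{k-1}$, let $r_k$ be its distance from $S_{k-1}$, and put $S_k:=S_{k-1}+x_k$. The region searched in the first $k$ steps is
$$R_k:=\bigcup_{l\le k}S_{l-1}^{\,r_l}.$$
Let $m$ be the number of observations with label $i$ outside $G$, and let $k_1<\ldots<k_m$ be the steps at which they are found. Put
$$u_j:=P_i(R_{k_j}),\qquad u_0:=0,\qquad u_{m+1}:=1,\qquad W_j:=(m+1)u_j-j .$$

\begin{lemma}\label{lem:prim}
Given the indices of the roots, $u_1,\ldots,u_m$ are distributed as the order statistics of $m$ independent uniform variables on $[0,1]$. For every fixed interval $J\subset\{0,\ldots,m+1\}$ of length at most $s\ge1$,
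\begin{equation}\label{eq:osc}
\E\max_{j,j'\in J}|W_j-W_{j'}|^3\le Cs^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Call the $m$ observations $Y_1,\ldots,Y_m$ and condition on all the others. By Assumption~\ref{a:ties}, almost surely every sphere centered at an observation is $P_i$-null.

Run the algorithm without the $Y_l$. Refine step $k$ into the growing sets $R_{k-1}\cup S_{k-1}^{\,r}$, $0\le r\le r_k$, and let $r\to\infty$ after the last step. This gives an increasing family of sets that does not depend on the $Y_l$, and whose $P_i$-measure rises continuously from $0$ to $1$. The measures of the sets that first cover $Y_1,\ldots,Y_m$ are therefore independent and uniform.

The true algorithm agrees with this one until some $Y_l$ is covered. That observation is then $x_{k_1}$, and the current set is $R_{k_1}$. Thus $u_1$ is the minimum of $m$ uniform variables. Given the index and location of $x_{k_1}$, the other $Y_l$ are independent with law $P_i(\cdot\mid R_{k_1}^c)$. Repeating the argument from $(S_{k_1},R_{k_1})$ shows that $u_2$ is conditionally the minimum of $m-1$ uniform variables on $[u_1,1]$, and so on. This proves the first claim.

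We may now write $u_j=\Gamma_j/\Gamma_{m+1}$, where the $\Gamma_j$ are partial sums of independent standard exponential variables. Since $\Gamma_{m+1}$ is independent of $(u_j)_j$, we have $W_j=\E[\Gamma_j-j\mid u_1,\ldots,u_m]$. Jensen's inequality reduces \eqref{eq:osc} to the same bound for the random walk $\Gamma_j-j$. That bound follows from Doob's $L^4$ inequality.
\end{proof}

Fix $V$. For $e\in T_V$ of length $r$, write $A=A_e$ and $B=B_e$, and let $a$ be the number of observations with label $i$ in $A$.

\medskip
\noindent\textbf{Step 1. Exploring from inside $A$.} For each $x\in\X$, run the algorithm from $G=\{x\}$ and let $O_x:=\max_{j\le\min(2V,m+1)}|W_j|$. By \eqref{eq:osc}, $\E O_x^3\le CV^{3/2}$.

Suppose $x\in A$. The first $|A|-1$ steps have length less than $r$ and find the rest of $A$. The next step uses $e$. Hence $R_{|A|}=A^r$. Let $a'\le a$ be the number of observations with label $i$ in $A-x$. Then $P_i(A^r)\le u_{a'+1}$. Since $m+1\ge n_i$ and $a'+1\le2V$,
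\begin{equation}\label{eq:upper}
n_iP_i(A^r)\le a+1+O_x\qquad\text{for every }x\in A .
\end{equation}

\noindent\textbf{Step 2. Exploring from outside $A$.} Mark each observation independently with probability $1/(2V)$. Call $e$ \emph{exposed} if $B$ contains a mark and $A$ does not. Since $|A|<2V$ and $|B|\ge V$, the probability of this given the data is at least
$$\Big(1-\frac1{2V}\Big)^{2V}\Big(1-\Big(1-\frac1{2V}\Big)^V\Big)\ge\frac{1-e^{-1/2}}4>\frac1{11}.$$
If there are marks, run the algorithm with all marked observations as roots. This single run serves all exposed edges.

Let $e$ be exposed, and let $H$ be the union of the $r$-clusters that contain a mark. Then $B\subset H$ and $A\cap H=\emptyset$. The algorithm first exhausts $H$, by steps shorter than $r$. At the next step, say step $k$, it uses $e$, so $R_k=H^r$. The following $|A|-1$ steps are shorter than $r$ and exhaust $A$. Therefore
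$$R_{k+|A|-1}\setminus R_k\subset A^r\setminus H^r\subset A^r\setminus B^r .$$
If $a\ge1$, the observations with label $i$ in $A$ have consecutive ranks $j,\ldots,j+a-1$ in the order of discovery. Hence $P_i(A^r\setminus B^r)\ge u_{j+a-1}-u_j$. Put $O_e:=|W_{j+a-1}-W_j|$. Since $m\le n_i$,
\begin{equation}\label{eq:lower}
n_iP_i(A^r\setminus B^r)\ge a-2-O_e .
\end{equation}
If $a=0$, this holds trivially with $O_e:=0$.

The rank intervals of different exposed edges are disjoint, by \eqref{eq:disjoint}. Fix a power of two $s\le\min(2V,n)$, and consider the exposed edges with $s\le a<2s$. For each $l\ge0$, at most two of their intervals start in $[2sl,2sl+2s)$, and these lie in $[2sl,2sl+4s]$. At most $2n/s$ values of $l$ occur. Applying \eqref{eq:osc} to these fixed windows and summing over $s$ gives
\begin{equation}\label{eq:Oe}
\E\sum_{e\text{ exposed}}O_e^3\le C\sum_s\frac ns\,s^{3/2}\le Cn\sqrt V .
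\end{equation}

\noindent\textbf{Step 3. Comparison.} Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives $n_iq_i(e)\le3+O_x+O_e$ for every exposed $e$ and every $x\in A_e$. Cube this inequality, average over $x\in A_e$, and sum over $e$. By \eqref{eq:disjoint} and \eqref{eq:Oe},
$$\frac1{11}\,\E\sum_{e\in T_V}\big(n_iq_i(e)\big)^3\le\E\sum_{e\text{ exposed}}\big(n_iq_i(e)\big)^3\le C\Big(\frac nV+\frac1V\sum_{x\in\X}\E O_x^3+n\sqrt V\Big)\le Cn\sqrt V .$$
This is \eqref{eq:local}. Summing over $V=1,2,4,\ldots\le n$ gives the first bound in \eqref{eq:sqrt}. For the second, H\"older's inequality gives
$$\E\sum_{e\in F\cap T_V}n_iq_i(e)\le C\min(\E|F|,\,n/V)^{2/3}\,n^{1/3}V^{1/6}.$$
These terms increase geometrically up to $V=n/\E|F|$ and decrease geometrically afterwards. Their sum is at most $C\sqrt{n\,\E|F|}$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

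If $n<4/\delta$ the bound is trivial, because the left side is at most $2$ and $\sigma\le n$. Assume $n\ge4/\delta$, and put $P^+:=\sum_iP_i$. Note that $M\le1/\delta$.

Insert a point $y$ into a nonempty set $\Y$. By \eqref{eq:mono}, the set $E_y^+$ of new edges consists of the edges at $y$. The set $E_y^-$ of removed edges has $|E_y^+|-1$ elements. Let $\mathcal S_y\subset\Y$ be the set of old endpoints of edges in $E_y^+\cup E_y^-$. Only these old points change their neighbors. Hence
\begin{equation}\label{eq:bounded}
|\mathcal S_y|\le3D-2,\qquad |\nabla_yU(\Y)|\le6D .
\end{equation}
We say that $y$ and $z$ \emph{interact over} $\Y$ if $\mathcal S_y\cap\mathcal S_z\ne\emptyset$ or $yz\in T(\Y+y+z)$. Let $I(z;\Y)$ be the $P^+$-measure of the set of $y$ that interact with $z$.

\begin{lemma}\label{lem:interact}
If $y$ and $z$ do not interact over $\Y$, then $\nabla_y\nabla_zU(\Y)=0$. Moreover, if $\Y=\X(\mathbf m)$ with $\sum_im_i\le n$ and $m_i\ge\delta n/2$ for all $i$, then
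$$\E\int I(z;\Y)^2\,{\rm d}P^+(z)\le CD^6n^{-3/2}.$$
\end{lemma}

\begin{proof}
Suppose $y$ and $z$ do not interact. By \eqref{eq:mono},
$$T(\Y+y+z)\subset\big(T(\Y)\setminus(E_y^-\cup E_z^-)\big)\cup E_y^+\cup E_z^+ .$$
The sets $E_y^-$ and $E_z^-$ are disjoint, so both sides have $|\Y|+1$ edges and are equal. The two insertions thus change the neighbors of disjoint sets of points, each as it would on its own. This proves the first claim.

For $v\in\Y$, let $\nu_i(v;\Y):=P_i\{y:vy\in T(\Y+y)\}$ and $\nu:=\sum_i\nu_i$. Choose three disjoint groups $\Y_1,\Y_2,\Y_3$, each consisting of $g=\lfloor(m_i-1)/3\rfloor$ observations with label $i$ other than $v$. By \eqref{eq:mono},
$$\nu_i(v;\Y)^3\le\prod_{l=1}^3\nu_i(v;\Y_l+v).$$
Given $v$, the factors are independent. Each has conditional mean at most $D/(g+1)\le3D/m_i$, because $v$ has at most $D$ neighbors among the $g+1$ exchangeable points of $\Y_l+y$. Hence $\E\nu(v;\Y)^3\le CD^3n^{-3}$. The same bound holds for $\nu(z;\Y+z)$ when $z$ is a new observation.

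Let $t(v):=P^+\{y:v\in\mathcal S_y\}$ and $q:=\sum_iq_i$. Then $t(v)\le\nu(v;\Y)+\sum_{e\ni v}q(e)$. Applying \eqref{eq:sqrt} to $\Y$, we get
$$\E\sum_{v\in\Y}t(v)^3\le(D+1)^2\,\E\Big[\sum_v\nu(v;\Y)^3+2\sum_eq(e)^3\Big]\le CD^5n^{-3/2}.$$
Now $I(z;\Y)\le\nu(z;\Y+z)+\sum_{v\in\mathcal S_z}t(v)$, and by the Cauchy--Schwarz inequality
$$\int\Big(\sum_{v\in\mathcal S_z}t(v)\Big)^2{\rm d}P^+(z)\le3D\int\sum_{v\in\mathcal S_z}t(v)^2\,{\rm d}P^+(z)=3D\sum_vt(v)^3 .$$
The second claim follows.
\end{proof}

\noindent\textbf{Step 1. Stein's method.} List the data as $x_1,\ldots,x_n$, and let $Q_k$ be the law of the labeled observation $x_k$. Define
$$\phi_k(y):=\nabla_yU(\X-x_k)-\int\nabla_{y'}U(\X-x_k)\,{\rm d}Q_k(y'),\qquad \bar\phi_k(y):=\E[\phi_k(y)\mid x_1,\ldots,x_{k-1}].$$
Both functions are independent of $x_k$, bounded by $12D$, and have $Q_k$-mean zero. The variables $\bar\phi_k(x_k)$ are the martingale differences of $U$. With $\Theta_k:=\int\phi_k\bar\phi_k\,{\rm d}Q_k$, this gives
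$$U-\E U=\sum_k\bar\phi_k(x_k),\qquad \sigma^2=\sum_k\E\Theta_k .$$
Let $\bar U:=(U-\E U)/\sigma$ and $\bar U_k:=\bar U-\phi_k(x_k)/\sigma$. The variable $\bar U_k$ does not depend on $x_k$.

Let $g$ satisfy $|g'|\le1$ and $|g''|\le2$. Since $\E[\bar\phi_k(x_k)g(\bar U_k)]=0$, a Taylor expansion followed by integration over $x_k$ gives
$$\E[\bar Ug(\bar U)]=\frac1\sigma\sum_k\E\big[\bar\phi_k(x_k)\big(g(\bar U)-g(\bar U_k)\big)\big]=\frac1{\sigma^2}\sum_k\E[\Theta_kg'(\bar U_k)]+O\Big(\frac{nD^3}{\sigma^3}\Big).$$
Replacing $g'(\bar U_k)$ by $g'(\bar U)$ produces an error of the same order. The distance $d_W(\bar U,N(0,1))$ is at most the supremum of $|\E[g'(\bar U)-\bar Ug(\bar U)]|$ over such $g$ \cite[Lemma 2.4]{CGS}. Therefore
\begin{equation}\label{eq:stein}
d_W(\bar U,N(0,1))\le\frac1{\sigma^2}\sum_k\sqrt{\Var\Theta_k}+\frac{CnD^3}{\sigma^3}.
\end{equation}

\noindent\textbf{Step 2. The variance of $\Theta_k$.} For $j\ne k$, replace $x_j$ by an independent copy $x_j'$, and mark the resulting quantities with a prime. Put $\Y:=\X-x_j-x_k$ and $J:=I(x_j;\Y)+I(x_j';\Y)$. By Lemma~\ref{lem:interact}, $\nabla_yU(\Y+x_j)=\nabla_yU(\Y+x_j')$ unless $y$ interacts with $x_j$ or $x_j'$ over $\Y$. Hence
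$$\int|\phi_k-\phi_k'|\,{\rm d}Q_k\le CDJ,\qquad \int|\bar\phi_k-\bar\phi_k'|\,{\rm d}Q_k\le CD\,\E[J\mid x_1,\ldots,x_{k-1},x_j'],$$
and the second integral vanishes if $j>k$. Jensen's inequality and Lemma~\ref{lem:interact} give
$$\E(\Theta_k-\Theta_k')^2\le CD^4\,\E J^2\le CD^{10}n^{-3/2}.$$
By the Efron--Stein inequality, $\Var\Theta_k\le CD^{10}n^{-1/2}$. So the first term in \eqref{eq:stein} is at most $CD^5n^{3/4}/\sigma^2$. If $\sigma\ge n^{3/8}$, so is the second. If $\sigma<n^{3/8}$, the theorem is trivial. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The bound $\Var U\le Cn$ follows from \eqref{eq:bounded} and the Efron--Stein inequality. In view of Theorem~\ref{thm:general}, it remains to bound the variance from below. We first compare $\X$ with $\X^*$, in which the labels are independent given the locations. Write $U^*:=U(\X^*)$, and let $\sd$ denote the standard deviation.

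\begin{lemma}\label{lem:sizes}
Under Assumptions~\ref{a:ties}--\ref{a:size},
$$|\E U-\E U^*|\le Cn^{3/8},\qquad \Big|\sd(U)-\min_{\lambda\in\R^M}\sd(U^*-\lambda^\top\mathbf N)\Big|\le Cn^{3/8}.$$
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Fix $\mathbf m$ with $\sum_im_i=n$ and all $m_i\ge3\delta n/4$, and let $\ell:=\sum_i|m_i-n_i|$. Pass from $\X(\mathbf n)$ to $\X(\mathbf m)$ by $\ell/2$ deletions followed by $\ell/2$ insertions. By Lemma~\ref{lem:interact} and the Cauchy--Schwarz inequality, two new observations interact with probability at most $Cn^{-3/4}$ over any of the intermediate samples. This remains true if one further observation is omitted from that sample.

Consequently, the expected effect on $U$ of inserting an observation with label $i$ changes by at most $Cn^{-3/4}$ when one sample size changes by one. Let $\lambda^0_i:=\E[U(\X(\mathbf n))-U(\X(\mathbf n-\mathbf e_i))]$ and $\Xi:=U(\X(\mathbf m))-U(\X(\mathbf n))$. Then
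$$|\E\Xi-(\lambda^0)^\top(\mathbf m-\mathbf n)|\le C\ell^2n^{-3/4}.$$
Omitting any one observation changes $\Xi$ by at most $C$. For an observation common to both samples, the change is a sum of $\ell$ second differences, so it is nonzero with probability at most $C\ell n^{-3/4}$. The Efron--Stein inequality gives $\Var\Xi\le C\ell+Cn\cdot\ell n^{-3/4}\le C\ell n^{1/4}$.

Now take $\mathbf m=\mathbf N$. Then $\E\ell\le C\sqrt n$ and $\E\ell^4\le Cn^2$. The excluded values of $\mathbf m$ have exponentially small probability, and $|U|,|U^*|\le Cn$. Hence
$$\E\big(U^*-U-(\lambda^0)^\top(\mathbf N-\mathbf n)\big)^2\le Cn^{3/4}.$$
Both claims follow, because $U$ and $\mathbf N$ are independent.
\end{proof}

Below, $c>0$ depends only on $K$, $D$ and $\delta$. Put $K^{ij}:=K(i,i)+K(j,j)-2K(i,j)$, which is positive for $i\ne j$. The definition of $\eta$ gives
$$\kappa(1-\eta)=\sum_{i<j}K^{ij}\int p_{z,i}\,p_{z,j}\,{\rm d}\mu(z).$$
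Since $\eta\le1-\delta$, there are $i<j$ such that $S:=\{z:p_{z,i}\,p_{z,j}\ge c\}$ has $\mu(S)\ge c$.

Condition on the locations in $\X^*$, and put $\chi_x:=\mathbf e_{\Delta_x}-p_x$. For every $\lambda$, the second-order term in the Hoeffding decomposition of $U^*-\lambda^\top\mathbf N$ with respect to the labels is $\sum_{xy}w_{xy}\ip{\chi_x}{\chi_y}$. Its summands are orthogonal. Suppose $x,y\in S$. The alternating sum of the four values of $\ip{\chi_x}{\chi_y}$ with $\Delta_x,\Delta_y\in\{i,j\}$ equals $K^{ij}$. One of these values therefore has modulus at least $K^{ij}/4$, and it is taken with probability at least $c^2$. Since $w_{xy}\ge1/D$, after decreasing $c$ we get
\begin{equation}\label{eq:varlower}
\Var(U^*-\lambda^\top\mathbf N)\ge c\,\E\#\{xy\in T(\X^*):x,y\in S\}.
\end{equation}

If $\mu(S)=1$, the count is $n-1$. Otherwise condition on the observations in $S$. Their number $m$ is at least $cn/2$ with probability tending to one, uniformly. For each such observation $x$, let $\mathcal B_x$ be the set of locations closer to $x$ than its nearest neighbor among the observations in $S$.

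A point is always joined to its nearest neighbor in the MST. Hence Assumption~\ref{a:deg}, applied to the observations in $S$ and one more point, shows that $\mu$-almost every location lies in at most $D$ of the sets $\mathcal B_x$. Thus $\mu(\mathcal B_x\mid S^c)\le2D/m$ for at least $m/2$ of the observations. Each of these sets contains no observation from $S^c$ with probability at least $(1-2D/m)^n$, which is bounded below for large $n$. In that case $x$ has an edge inside $S$. So the expectation in \eqref{eq:varlower} is at least $n/C$, and Lemma~\ref{lem:sizes} completes the proof. \qed

\subsection{Proofs of Theorem~\ref{thm:var} and Corollary~\ref{cor:fixed}}\label{pf:var}

For both weights and every real function $g$,
\begin{equation}\label{eq:flux}
\Big|\sum_xb_xg(x)\Big|\le\sum_{xy\in T}|g(x)-g(y)|+2\max_x|g(x)| .
\end{equation}
Indeed, for the first weights the sum equals $\sum_{xy}(g(x)-g(y))(1/d_y-1/d_x)$. For the second weights, root the tree at $o$; the sum equals $\sum_{x\ne o}(g({\rm parent}(x))-g(x))-2g(o)$. In particular, $\sum_xb_x$ equals $0$ or $-2$, respectively, for every tree with at least two vertices.

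Work with $\X^*$ and keep the notation $\chi_x$. Expanding $K(\Delta_x,\Delta_y)=\ip{p_x+\chi_x}{p_y+\chi_y}$ gives
\begin{equation}\label{eq:decomp}
U^*=\sum_x\psi_{\Delta_x}(x)+Q+R,
\end{equation}
where
\begin{align*}
Q&:=\sum_xb_x\ip{\chi_x}{p_x}+\sum_{xy}w_{xy}\ip{\chi_x}{\chi_y},\\
R&:=\frac12\sum_xb_x\ip{p_x}{p_x}-\sum_{xy}w_{xy}\Big(\ip{\chi_x-\chi_y}{p_x-p_y}+\frac12\ip{p_x-p_y}{p_x-p_y}\Big).
\end{align*}

\noindent\textbf{Step 1. $\Var R=o(n)$.} Write $\X^*=\Y+y$, where $\Y$ is an i.i.d.\ sample of size $n-1$. By the Efron--Stein inequality, it suffices to show that $\E(\nabla_yR(\Y))^2\to0$.

The insertion affects only the edges at $\mathcal S_y+y$, and $\sum_xb_x$ does not change. Hence $|\nabla_yR|$ is at most $C$ times the oscillation of $p$ over the points of $\mathcal S_y+y$ and their old and new neighbors. In particular, $|\nabla_yR|\le C$.

Fix $\epsilon>0$ and an integer $V\ge1$. Call an edge $uv$ \emph{rough} if $|p_u-p_v|>\epsilon$. Since $\Lambda_n\to0$, the expected number of rough edges is $o(n)$ in $T(\X^*)$, and therefore also in $T(\Y)$. Let $F$ consist of the edges $e\in T(\Y)$ such that $|A_e|\ge V$, or $A_e\cup e$ contains an endpoint of a rough edge of $T(\Y)$. A point belongs to at most $V$ sets $A_e$ of size less than $V$. So \eqref{eq:disjoint} gives $\E|F|\le2n/V+o(n)$. By \eqref{eq:sqrt}, applied to the single distribution $\mu$, the point $y$ removes an edge of $F$ with probability at most $CV^{-1/2}+o(1)$. By exchangeability, the probability that $y$ or one of its neighbors is an endpoint of a rough edge of $T(\X^*)$ is $o(1)$.

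Suppose that neither event occurs, and let $e$ be a removed edge, of length $r$. In $\Y+y$, the set $A_e$ is no longer an $r$-cluster, and every step shorter than $r$ that leaves it ends at $y$. Thus $y$ has a neighbor in $A_e$. Each endpoint of $e$ can therefore be reached from $y$ along at most $V$ old or new tree edges, none of them rough. No edge at a point of $\mathcal S_y+y$ is rough either. The oscillation above is thus at most $2(V+1)\epsilon$. We conclude that
$$\limsup_n\E(\nabla_yR)^2\le C\big(V^2\epsilon^2+V^{-1/2}\big).$$
Let $\epsilon\to0$, and then $V\to\infty$.

\medskip
\noindent\textbf{Step 2. The other terms.} Given the locations, the summands of $Q$ are centered and orthogonal. The conditional second moment of $\ip{\chi_x}{\chi_y}$ is a polynomial in $(p_x,p_y)$ that equals $\zeta_2(p_x)$ when $p_x=p_y$. Hence
$$\Var Q=\E\sum_x\big(b_x^2\zeta_1(p_x)+c_x\zeta_2(p_x)\big)+O(n\Lambda_n).$$
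The covariance of $Q$ with $\sum_x(\psi_{\Delta_x}(x)-\lambda_{\Delta_x})$ has the form $\E\sum_xb_xg_\lambda(p_x)$ for a polynomial $g_\lambda$. By \eqref{eq:flux} it is $o(n)$, uniformly for bounded $\lambda$.

In Lemma~\ref{lem:sizes} we may assume $\lambda^\top\pi=0$. Then $\Var(\lambda^\top\mathbf N)\ge\delta n|\lambda|^2$, while $\Var U^*\le Cn$, so only bounded $\lambda$ matter. Finally,
$$\min_\lambda\Var\big(\psi_{\Delta_x}(x)-\lambda_{\Delta_x}\big)=\sum_i\pi_i\Var_{P_i}(\psi_i).$$
Together with \eqref{eq:decomp} and Lemma~\ref{lem:sizes}, these facts give $\Var U/n=\tau_n^2+o(1)$.

\medskip
\noindent\textbf{Step 3. The condition on $\Lambda_n$.} In case (a), $\Lambda_n\le D\int|p_z-\pi|\,{\rm d}\mu(z)\le C\sqrt\eta$.

In case (b), fix $\epsilon>0$. All but an arbitrarily small part of the mass of $P^+$ is covered by finitely many sets of diameter less than $\epsilon$. So the expected number of $\epsilon$-clusters is $o(n)$. The same then holds for the number of tree edges longer than $\epsilon$. Consequently, for every bounded Lipschitz function $g$,
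\begin{equation}\label{eq:short}
\frac1n\E\sum_{xy\in T(\X^*)}|g(x)-g(y)|\to0 .
\end{equation}
As $\pi$ converges, $p$ converges uniformly to a function $p^\infty$. The degree bound and \eqref{eq:short} give $\limsup_n\Lambda_n\le D\int|p^\infty-g|\,{\rm d}P^+$ for every bounded Lipschitz $g$ with values in $\R^M$. Such functions are dense in $L^1(P^+)$. This proves Theorem~\ref{thm:var}.

\medskip
For Corollary~\ref{cor:fixed}, Theorems~\ref{thm:main} and \ref{thm:var} apply, and it remains to show that $\tau_n^2\to\tau^2$. Let $z$ be a Lebesgue point of all the densities at which their sum is positive. Magnified around $z$ by the factor $n^{1/d}$, the sample converges in total variation on bounded sets to a homogeneous Poisson process. For that process, the MST edges at the origin and at its neighbors are almost surely determined by the points in a finite ball \cite[Lemmas 2.1 and 3.3]{PY}. The conditional means of $b_x^2$ and $c_x$, given that $x$ is located at $z$, therefore converge to $\bar b$ and $\bar c$. Dominated convergence finishes the proof. \qed

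\subsection{Proofs of Theorem~\ref{thm:power} and Corollary~\ref{cor:qmd}}\label{pf:power}

The weights sum to $n$ or $n-1$, so $\E_0U=n\ip\pi\pi+O(1)$. To find $\Var_0U$, apply the algebraic identity \eqref{eq:decomp} to $\X$, with every $p_x$ replaced by $\pi$. Only $Q$ changes under permutations of the labels, and the vectors $\chi_x$ sum to zero. Under sampling without replacement, the variances of the summands of $Q$ differ by $O(1/n)$ from their values under independent sampling. Two distinct summands have covariance $O(1/n)$ if they share a vertex or are both linear, and $O(1/n^2)$ otherwise. For two linear summands the covariance is exactly $-b_xb_y\zeta_1(\pi)/(n-1)$, and $\sum_xb_x=O(1)$. Hence
$$\Var_0U=\zeta_1(\pi)\sum_{x\in\X}b_x^2+\zeta_2(\pi)\sum_{x\in\X}c_x+O(1).$$
Each of these two sums changes by $O(1)$ when a point is inserted. It is therefore within $O_p(\sqrt n)$ of the mean of the same sum over $\X^*$. So $\Var_0U/n=\tau_{0,n}^2+o_p(1)$.

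Since $\eta\to0$, we have $p-\pi\to0$ in $L^2(\mu)$, and Theorem~\ref{thm:var} gives $\Var U/n=\tau_{0,n}^2+o(1)$. Next, expand $\E U^*=\E\sum_{xy}w_{xy}\ip{p_x}{p_y}$ around $\pi$ and use $\int p\,{\rm d}\mu=\pi$. With Lemma~\ref{lem:sizes}, this gives
$$\E U-\E_0U=n(\beta_n+\gamma_n)+O(n^{3/8}).$$
Theorem~\ref{thm:power} now follows from Theorem~\ref{thm:main}.

For Corollary~\ref{cor:qmd}, we must show that $\gamma_n=(1+o(1))\,t_n^\top I_\theta t_n/8$. By passing to subsequences, we may assume $t_n\ne0$ and $t_n/|t_n|\to u$. Let $f_1$, $f_2$ and $f=(f_1+f_2)/2$ be the densities of $P_1$, $P_2$ and $\mu$ with respect to a common dominating measure. Put $h_n(z):=(p_{z,1}-1/2)/|t_n|$. Then
$$h_n\sqrt f=\frac{\sqrt{f_1}-\sqrt{f_2}}{4|t_n|}\cdot\frac{\sqrt{f_1}+\sqrt{f_2}}{\sqrt f}.$$
The second factor is at most $2$ and tends to $2$ in $P_\theta$-probability. By differentiability in quadratic mean, $h_n\sqrt f\to h_\infty\sqrt{f_1}$ in $L^2$, where $h_\infty=-u^\top\dot\ell_\theta/4$ and $\dot\ell_\theta$ is the score. Thus $\|h_n-g\|_{L^2(\mu)}\to\|h_\infty-g\|_{L^2(P_\theta)}$ for every bounded measurable $g$.

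By the degree bound, the quadratic form $\mathcal Q_n(g):=n^{-1}\E\sum_{xy}w_{xy}g(x)g(y)$ has norm at most $C$ on $L^2(\mu)$. The proof of \eqref{eq:short} still applies, because $\mu\to P_\theta$ in total variation. By \eqref{eq:flux} and \eqref{eq:short}, $\mathcal Q_n(g)\to\int g^2\,{\rm d}P_\theta$ for bounded Lipschitz $g$. Approximating $h_\infty$ by such functions gives
$$\frac{\gamma_n}{|t_n|^2}=2\mathcal Q_n(h_n)\to2\int h_\infty^2\,{\rm d}P_\theta=\frac{u^\top I_\theta u}8 .$$
Finally, $\zeta_1(\pi)=0$ and $\zeta_2(\pi)=1/4$. For unit weights, $\sum_xc_x=n-1$, so $\tau_{0,n}\to1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{pf:threshold}

Put $\mathcal D_n(g):=n^{-1}\E\sum_{x\in\X^*}b_xg(x)$. Since $\int h\,{\rm d}\mu=0$, we have $|h|\le L\sqrt d$. The MST of any $n$ points in $[0,1]^d$ has length at most $C_dn^{1-1/d}$ \cite[Chapter 2]{Steele}. Hence \eqref{eq:flux} gives, uniformly over $\mathcal A(\varepsilon_n)$,
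$$\gamma_n=2\varepsilon_n^2\big(1+O(n^{-1/d})\big),\qquad \beta_n=(\pi_1-\pi_2)\,\varepsilon_n\mathcal D_n(h),\qquad |\mathcal D_n(h)|\le Cn^{-1/d}.$$
With Theorem~\ref{thm:power}, this proves every part except 2(b).

For 2(b), it suffices to find $\mu$ and a $7$-Lipschitz function $h$, both depending on $n$, such that $\int h\,{\rm d}\mu=0$, $\int h^2\,{\rm d}\mu=1$ and $|\mathcal D_n(h)|\ge cn^{-1/d}$. Indeed, we may then take
$${\rm d}P_1=(1\pm\varepsilon_nh/\pi_1)\,{\rm d}\mu,\qquad {\rm d}P_2=(1\mp\varepsilon_nh/\pi_2)\,{\rm d}\mu .$$
In the stated range of $\varepsilon_n$, we have $\gamma_n=o(|\beta_n|)$ and $\sqrt n|\beta_n|\to\infty$, and we can choose the sign of $\beta_n$.

Let $\lambda$ be a large constant, and divide the cube into cells of side $\ell:=1/\lceil(n/\lambda)^{1/d}\rceil$. Call the corners of the cells \emph{heavy sites} and their centers \emph{light sites}. Let $\mu$ divide the mass $1-\lambda^{-2}$ equally among the heavy sites, and the mass $\lambda^{-2}$ equally among the light sites. The mass of each site is spread uniformly over the part of the cube within distance $\ell/100$ of it. Asymptotically, a heavy site receives $\lambda-1/\lambda$ observations on average, and a light site receives $1/\lambda$.

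Let $x$ be an observation at a light site. Call a site \emph{near} if its sup-norm distance from the site of $x$ is at most $d\ell$. With conditional probability $1-O_d(1/\lambda)$, all near heavy sites are occupied and $x$ is the only observation at a near light site. We claim that $x$ is then a leaf.

Place the origin at the site of $x$, and let $y$ be an observation at a site that is not near. Then $|y|\ge0.99\,d\ell$. The corner $z$ of the cell of $x$ that lies in the orthant of $y$ satisfies
$$|y-z|^2\le|y|^2-\ell|y|+d\ell^2/4\le(|y|-\ell/3)^2 .$$
An observation at the site $z$ is therefore closer to both $x$ and $y$ than they are to each other, and $xy$ is not an edge. So all neighbors of $x$ lie at near heavy sites. The observations at these sites are connected by steps of length at most $1.02\,\ell$. Since $d\ge5$, their distances from $x$ are at least $(\sqrt5/2-0.02)\ell>1.09\,\ell$. Hence $x$ has only one neighbor.

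At a leaf $b_x\le-1/2$ for both weights, and $b_x\le D$ always. We can therefore fix $\lambda$ so that, for large $n$, the mean of $b_x$ given that $x$ is at a light site is at most $-1/4$. Define
$$g(z):=\min\big\{\ell/4,\ (\ell/2-{\rm dist}(z,\text{light sites}))_+\big\}.$$
This function is $1$-Lipschitz. It equals $\ell/4$ on the observations at light sites and $0$ on all others. Thus $\mathcal D_n(g)\le-\ell/(16\lambda^2)$.

It follows that one of the functions $z\mapsto z_1$ and $z\mapsto z_1+g(z)$ has $|\mathcal D_n|\ge\ell/(32\lambda^2)$. Both are $2$-Lipschitz, and their variances under $\mu$ tend to $1/12$. Let $h$ be that function, centered and scaled to unit variance. Centering changes $\mathcal D_n$ by $O(1/n)$. Since $2\sqrt{12}<7$, the function $h$ has the required properties for large $n$. \qed

\begin{thebibliography}{99}\small
\bibitem{AKN} Aizenman, M., Kesten, H. and Newman, C. M. (1987). Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 505--531.
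\bibitem{Alex} Alexander, K. S. (1996). The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees. \emph{Ann. Appl. Probab.} 6, 466--494.
\bibitem{Athreya} Athreya, S., Bhattacharya, B. B., Dahiya, Y., Das, K., Ghoshal, S., Maniyar, S. and Roy, E. S. (2026). Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215.
\bibitem{Berisha} Berisha, V., Wisler, A., Hero, A. O. and Spanias, A. (2016). Empirically estimable classification bounds based on a nonparametric divergence measure. \emph{IEEE Trans. Signal Process.} 64, 580--591.
\bibitem{B20} Bhattacharya, B. B. (2020). Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. \emph{Ann. Statist.} 48, 2879--2903.
\bibitem{Cerf} Cerf, R. (2015). A lower bound on the two-arms exponent for critical percolation on the lattice. \emph{Ann. Probab.} 43, 2458--2480.
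\bibitem{Cha} Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\bibitem{CS} Chatterjee, S. and Sen, S. (2017). Minimal spanning trees and Stein's method. \emph{Ann. Appl. Probab.} 27, 1588--1645.
\bibitem{Chen26} Chen, H. (2026). Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271.
\bibitem{CF} Chen, H. and Friedman, J. H. (2017). A new graph-based two-sample test for multivariate and object data. \emph{J. Amer. Statist. Assoc.} 112, 397--409.
\bibitem{CGS} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\bibitem{FR} Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \emph{Ann. Statist.} 7, 697--717.
\bibitem{GGR} Gandolfi, A., Grimmett, G. and Russo, L. (1988). On the uniqueness of the infinite cluster in the percolation model. \emph{Comm. Math. Phys.} 114, 549--552.
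\bibitem{HP} Henze, N. and Penrose, M. D. (1999). On the multivariate runs test. \emph{Ann. Statist.} 27, 290--298.
\bibitem{HS} Huang, Z. and Sen, B. (2022). A kernel measure of dissimilarity between $M$ distributions. arXiv:2210.00634.
\bibitem{Hut} Hutchcroft, T. (2020). Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.} 48, 1352--1371.
\bibitem{Kanekar} Kanekar, R. R. (2025). Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719.
\bibitem{KL} Kesten, H. and Lee, S. (1996). The central limit theorem for weighted minimal spanning trees on random points. \emph{Ann. Appl. Probab.} 6, 495--527.
\bibitem{Lee} Lee, S. (1997, 1999). The central limit theorem for Euclidean minimal spanning trees I, II. \emph{Ann. Appl. Probab.} 7, 996--1020; \emph{Adv. in Appl. Probab.} 31, 969--984.
\bibitem{LH} Lin, Z. and Han, F. (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.
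\bibitem{Pen} Penrose, M. D. (2005). Multivariate spatial central limit theorems with applications to percolation and spatial graphs. \emph{Ann. Probab.} 33, 1945--1991.
\bibitem{PY} Penrose, M. D. and Yukich, J. E. (2003). Weak laws of large numbers in geometric probability. \emph{Ann. Appl. Probab.} 13, 277--303.
\bibitem{Steele} Steele, J. M. (1997). \emph{Probability Theory and Combinatorial Optimization}. SIAM.
\bibitem{Su} Su, Z.-Y. (2026). A boundary comparison method for Gaussian fluctuations in planar Euclidean optimization. arXiv:2611.31241.
\end{thebibliography}

\end{document}
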